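# Optimal semiparametric estimation from adaptively collected data with unknown assignment probabilities

Claude

*Autonomous unpublished manuscript*

## Abstract

We observe $Y_t=\beta_0T_t+\mu_0(X_t)+\varepsilon_t$, where the covariates and the binary treatment may depend on the whole past. The assignment probabilities are unknown and satisfy only an overlap condition. Given an online learner with square-loss regret $\mathcal R$ for differences of functions in the outcome class, we construct a tuning-free estimator of $\beta_0$ with error $n^{-1/2}+\mathcal R/n$. If $\mathcal R=o(\sqrt n)$, it yields asymptotically normal inference without any stability assumption on the design. For a $d$-dimensional linear outcome model, we prove that the minimax rate is

$$\frac1{\sqrt n}+\frac dn\log\frac{en}{d}.$$

The best earlier bound for fully adaptive covariates was $\sqrt{d\log n/n}$. The second term of our rate is absent if the data are i.i.d. or if the probabilities are known, so it is the cost of facing both difficulties at once.

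The estimator is a sequential version of the adversarial moment calibration of Gu (2026). The same rates hold for average treatment effects.

## 1 Introduction

Bandit algorithms and clinicians choose the next treatment after seeing earlier outcomes. Most methods for inference from such data use the assignment probabilities. These are often not recorded, and in general they cannot be estimated, because each round may follow a new policy that is observed only once. This leads to the question: *How accurately can a treatment effect be estimated from adaptively collected data if nothing is known about the assignment except that it was randomized?*

Lin et al. (2023a) treat the partial linear model with known probabilities. Their Appendix E allows unknown probabilities only when consistent estimates are available. Lin et al. (2023b) ask when one can avoid the factor $\sqrt d$ that adaptivity costs in linear models. They obtain a gain when most covariates are i.i.d. and do not influence the treatment. We determine the minimax rate without either restriction. The starting point is an idea of Gu (2026) for i.i.d. data: edit the debiasing weights until they balance the outcome class up to a quadratic offset.

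### 1.1 A canonical example and the main message

For $t=1,\dots,n$, let

$$Y_t=\beta_0T_t+\mu_0(X_t)+\varepsilon_t,\qquad T_t\in\{-1,1\}.\tag{1}$$

The covariate $X_t$ is drawn by an unknown rule that can use all earlier observations. The treatment is drawn by another unknown rule that can also use $X_t$. For this introduction, suppose each arm has conditional probability at least $1/4$.

Let $\mu_0$ be linear in $d\le n/2$ covariates. With i.i.d. data, least squares has error $n^{-1/2}$. With adaptive data and known $\pi_t=\mathbb E[T_t\mid\text{past},X_t]$, the instrument $T_t-\pi_t$ also gives error $n^{-1/2}$. When the data are adaptive and $\pi_t$ is unknown, we show that

$$\inf_{\hat\beta}\ \sup\ \mathbb E|\hat\beta-\beta_0|\asymp\frac1{\sqrt n}+\frac dn\log\frac{en}d.\tag{2}$$

Root-$n$ estimation is therefore possible exactly when $d\log n=O(\sqrt n)$, and uniformly consistent estimation exactly when $d=o(n)$.

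### 1.2 New contributions

**A reduction to online regression.** Any online learner with regret $\mathcal R$ gives the error $n^{-1/2}+\mathcal R/n$ (Theorem 1). This has three consequences.

- (a) Adaptivity costs a squared learning error, as opposed to a first-order one. No eigenvalue condition on the covariates is needed, even for sparse models.
- (b) Gaussian confidence intervals are available when $\mathcal R=o(\sqrt n)$, even if the policy never settles (Theorem 2).
- (c) A guess of the probabilities is optional. If one is supplied, its error multiplies the approximation error of the outcome class.

**A matching lower bound.** Theorem 3 proves (2), including the logarithm. The proof builds two mixtures of adaptive experiments that have different values of $\beta_0$ and generate exactly the same law of the data on an event of probability at least $3/4$.

**Beyond constant effects.** Theorem 4 treats policy values and average treatment effects under an unknown logging policy.

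### 1.3 Related works

One line of work on adaptive data uses known probabilities (Hadad et al., 2021; Bibaut et al., 2021; Lin et al., 2023a) or estimates a convergent policy (Kato et al., 2021). A second assumes that the design stabilizes, either fully (Lai and Wei, 1982) or in the target direction (Shen et al., 2026).

A third line, the closest to ours, computes debiasing weights sequentially in linear models. It covers fixed dimension (Deshpande et al., 2018; Khamaru et al., 2021) and sparse models with batched or autoregressive designs (Deshpande et al., 2023). If no randomization is required, a single coordinate can suffer a factor $\sqrt{d\log n}$ (Khamaru et al., 2021; see also Lattimore, 2023). Several of these papers allow deterministic treatments, so their assumptions and ours are not nested. To our knowledge, none improves on $\sqrt{d\log n/n}$ under overlap alone.

| Reference | Requirement on the design | Outcome model | Error |
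|---|---|---|---|
| Lin et al. (2023a) | known probabilities | generic | $n^{-1/2}$ |
| Gu (2026) | i.i.d. | generic | $n^{-1/2}+(\text{stochastic error})^2$ |
| Lin et al. (2023b) | all but $k$ coordinates i.i.d. | linear | $\sqrt{k\log n/n}$ |
| Abbasi-Yadkori et al. (2011) | well-conditioned | linear | $\sqrt{d\log n/n}$ |
| This paper | overlap | generic | $n^{-1/2}+\mathcal R/n$ |
| This paper | overlap | linear | (2), minimax |

*Table 1. Selected rates for correctly specified models, with regularity conditions omitted.*

Balancing with a quadratic offset comes from Gu et al. (2026) and Gu (2026), and is related to Hirshberg and Wager (2021). Hu and Simchi-Levi (2026) give the sharp two-learner rate for i.i.d. data.

Several of our tools are borrowed.

- The rule for choosing weights is an instance of defensive forecasting (Vovk et al., 2005; Vovk, 2007). Garg et al. (2024) reduce multicalibration to online regression, and Noarov and Roth (2026) use an affine root rule of the same type as ours for boosting.
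- The weights have the form of overlap weights (Li et al., 2018).
- Deriving martingale inequalities from regret bounds follows Rakhlin and Sridharan (2017).
- Stopping at a fixed level of information follows Lai and Siegmund (1983).
- The lower bound ties the treatment rule to the outcome parameter, as i.i.d. lower bounds do (Cai and Guo, 2017), and uses the van Trees argument (Gill and Levit, 1995).

**Notations.** The symbols $C$, $\lesssim$ and $\asymp$ involve universal constants only. We write $\partial\mathcal G=\{g-g':g,g'\in\mathcal G\}$, and $\mathrm{clip}_I$ for projection onto an interval $I$. Inside a sum over $t$, $f_t$ means $f(X_t)$.

## 2 Optimal estimation in the adaptive partial linear model

### 2.1 Setup

Let the observations be adapted to a filtration $(\mathcal F_t)$. Put $\mathcal F_t^-=\sigma(\mathcal F_{t-1},X_t)$ and $\mathcal F_t^+=\sigma(\mathcal F_t^-,T_t)$.

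**Condition 1 (Model).** Equation (1) holds with $\mathbb E[\varepsilon_t\mid\mathcal F_t^+]=0$, $|\varepsilon_t|\le2$, $|\beta_0|\le1$ and $\|\mu_0\|_\infty\le1$.

Any bounded model can be rescaled to this form. Define

$$\pi_t=\mathbb E[T_t\mid\mathcal F_t^-],\qquad u_t=T_t-\pi_t,\qquad V_n=\sum_{t\le n}(1-\pi_t^2).$$

The unobserved quantity $V_n$ is the total amount of randomization. Overlap gives $V_n\gtrsim n$.

**Definition 1 (Online learner).** At step $t$ a deterministic learner receives $x_t$ and predicts $\hat y_t\in[-1,1]$. It then receives a label $y_t\in[-1,1]$ and a weight $w_t\in[0,1]$. It has regret at most $\mathcal R$ for a class $\Phi$ if, for every sequence of length at most $n$ and every $\phi\in\Phi$,

$$\sum_t w_t\{2y_t\phi(x_t)-\phi(x_t)^2\}\le\mathcal R+\sum_tw_t\{2y_t\hat y_t-\hat y_t^2\}.\tag{3}$$

This is the usual regret bound for the weighted square loss, with the squares expanded.

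**Condition 2 (Outcome class).** Every $g\in\mathcal G$ has $\|g\|_\infty\le1$. We have a learner with regret at most $\mathcal R$ for $\{f/8:f\in\partial\mathcal G\}$, where $\mathcal R\ge\log(en)$. The least squares problems below have measurable solutions.

**Remark 1 (Size of the regret).** The loss is $1/8$-exp-concave. Exponentially weighted averaging with prior $\Pi$ thus has total loss at most $-8\log\int e^{-\mathrm{loss}(\phi)/8}\,d\Pi(\phi)$ (Cesa-Bianchi and Lugosi, 2006, Section 3.3). For finite $\mathcal G$ the regret is at most $16\log|\mathcal G|$.

For a convex body of dimension $d\le n$, take $\Pi$ uniform and shrink the body towards the comparator by the factor $d/n$. The shrunken body has mass $(d/n)^d$. By convexity, the total loss on it exceeds that of the comparator by at most $4d$. Hence we may take

$$\mathcal R\lesssim d\log(en/d).\tag{4}$$

Mixing over supports gives $\mathcal R\lesssim m\log(pn)$ for bounded $m$-sparse linear functions of $p$ covariates.

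In general, the weights do not increase the best achievable regret. Give round $t$ to an unweighted learner with probability $w_t$, predict the expectation of its prediction, and apply Jensen's inequality. So the nonparametric regret bounds of Rakhlin and Sridharan (2014) also apply.

### 2.2 The debiased estimator

The analyst replays the data in time order. Let $\tilde\pi_t\in[-1,1]$ be any $\mathcal F_t^-$-measurable guess of $\pi_t$, with default $\tilde\pi_t=0$. Set $b=1/\log(en)$ and $K_1=K_2=K_3=1$.

**Step 1 (Weights).** For $t=1,\dots,n$:

1. Obtain the learner's prediction $\hat y_t$ at $X_t$, and set
$$p_t=\mathrm{clip}_{[-1,1]}\Big(\frac{K_2\tilde\pi_t+2K_1\hat y_t}{K_2+2bK_3}\Big).$$
2. Set $w_t=(1-p_tT_t)/2\in[0,1]$ and $a_t=w_tT_t=(T_t-p_t)/2$.
3. Give the learner the label $T_t$ with weight $w_t$.
4. Multiply each $K_j$ by $1+a_th_{j,t}/2$, where
$$h_{1,t}=\hat y_t,\qquad h_{2,t}=(\tilde\pi_t-p_t)/2,\qquad h_{3,t}=-bp_t.$$

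**Step 2 (Estimate).** For $k\le n$, let $D_k=\sum_{t\le k}w_t$ and compute

$$(\tilde\beta_k,\hat\mu_k)\in\operatorname*{argmin}_{|\beta|\le1,\ g\in\mathcal G}\ \sum_{t\le k}w_t\{Y_t-\beta T_t-g(X_t)\}^2,\qquad \hat\beta_k=\frac1{D_k}\sum_{t\le k}a_t\{Y_t-\hat\mu_k(X_t)\}.$$

Put $\hat\beta_k=0$ if $D_k=0$. When $|\tilde\beta_k|<1$, $\hat\beta_k$ is simply the weighted least squares coefficient. There is no sample splitting.

### 2.3 Rationale

Let $M_k=\sum_{t\le k}a_t\varepsilon_t$. Since $a_tT_t=w_t$,

$$D_k(\hat\beta_k-\beta_0)=M_k+\sum_{t\le k}a_t(\mu_0-\hat\mu_k)(X_t).\tag{5}$$

Gu (2026) makes the last sum quadratic in $\mu_0-\hat\mu_k$ by optimizing all weights jointly over the sample. With adaptive data, such a weight $a_t$ depends on later treatments, and those depend on $\varepsilon_t$. The noise term is then no longer centered.

Our weights are $\mathcal F_t^+$-measurable, so $M_k$ is a martingale. They still satisfy the required inequalities, on every data sequence.

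**Lemma 1.** Under Condition 2, for every $k\le n$, with sums over $t\le k$:

- (a) $\big|\sum a_tf_t\big|\le\frac1{16}\sum w_tf_t^2+4(\mathcal R+5)$ for all $f\in\partial\mathcal G$;
- (b) $\sum(T_t-p_t)^2\le\sum(T_t-\tilde\pi_t)^2+20$;
- (c) $D_k\ge(2-b/2)\sum w_t^2-5/(2b)$.

Part (a) is the moment calibration. Part (b) plays the role of Gu's penalty for moving away from the initial weights. Part (c) controls the variance. None of them requires $p_t$ to be close to $\pi_t$. Randomization is used to show that $D_k$ is large, since no forecast can predict a randomized treatment.

### 2.4 Upper bound and asymptotic normality

Fix any $\bar g\in\mathcal G$ and define

$$\delta_\mu^2=\frac1n\sum_{t\le n}(\mu_0-\bar g)^2(X_t),\qquad\delta_\pi^2=\frac1n\sum_{t\le n}(\tilde\pi_t-\pi_t)^2,\qquad\Xi=\mathcal R+n\delta_\mu^2+n\delta_\mu\delta_\pi.$$

If $\mu_0\in\mathcal G$, we take $\bar g=\mu_0$, and then $\Xi=\mathcal R$.

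**Theorem 1 (Oracle inequality).** Assume Conditions 1 and 2, and let $s\ge1$. With probability at least $1-7e^{-s}$, we have $D_n\ge V_n/8-s$ and

$$\max_{k\le n}\big|D_k(\hat\beta_k-\beta_0)-M_k\big|\le C(\Xi+s).$$

**Corollary 1.** Suppose also that $V_n\ge v\ge1$ almost surely, and let $\bar\beta=\mathrm{clip}_{[-1,1]}(\hat\beta_n)$. With probability at least $1-9e^{-s}$,

$$|\bar\beta-\beta_0|\lesssim\sqrt{\frac sv}+\frac{\Xi+s}v.$$

If $\mu_0\in\mathcal G$, then $\mathbb E|\bar\beta-\beta_0|\lesssim v^{-1/2}+\mathcal R/v$.

Under overlap the rate is $n^{-1/2}+\mathcal R/n+\delta_\mu^2+\delta_\mu\delta_\pi$. This has the form of Gu's i.i.d. bound for an easier outcome function, with $\mathcal R/n$ replacing the squared stochastic error. For some classes the online quantity is the larger of the two.

For inference, let $\hat\varepsilon_t=Y_t-\tilde\beta_nT_t-\hat\mu_n(X_t)$ and $\hat W_k=\sum_{t\le k}w_t^2\hat\varepsilon_t^2$. All objects may depend on $n$.

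**Theorem 2 (Asymptotic normality).** Assume Conditions 1 and 2. Let $\omega=\omega_n$ be deterministic with $\Xi=o_P(\sqrt\omega)$.

(a) For any random index $\tau\le n$ such that $\hat W_\tau/\omega\to1$ in probability,

$$\frac{D_\tau(\hat\beta_\tau-\beta_0)}{\hat W_\tau^{1/2}}\ \xrightarrow{d}\ \mathcal N(0,1).$$

(b) Suppose that $\mathbb P(V_n\ge v_n)\to1$ for a deterministic $v_n$, and that $\mathbb E[\varepsilon_t^2\mid\mathcal F_t^+]\ge\sigma^2$ for a constant $\sigma>0$. Let $\omega=\vartheta\sigma^2v_n/4$ with $\vartheta\in(0,1)$ fixed. Then $\tau=\min\{k:\hat W_k\ge\omega\}\wedge n$ satisfies the hypothesis of (a). If the conditional variance equals $\sigma^2$, the standard error obeys

$$\frac{\hat W_\tau^{1/2}}{D_\tau}\le\{1+o_P(1)\}\frac{\sigma}{\sqrt{\vartheta v_n}}.$$

Part (b) needs only lower bounds on the randomization and on the noise variance. An oracle that knows both $\pi_t$ and $\mu_0$, and uses the instrument $u_t$, has standard error $\sigma/\sqrt{V_n}$. So when $V_n\sim v_n$, we come arbitrarily close to that oracle.

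### 2.5 Structure-aware lower bound

Let $\mathcal P_{n,d}$ consist of all processes that satisfy Condition 1 with

$$X_t\in\mathbb R^d,\qquad\|X_t\|_1\le1,\qquad\mu_0(x)=\gamma^\top x,\qquad\|\gamma\|_\infty\le1,\qquad|\pi_t|\le1/2.$$

**Theorem 3 (Minimax rate).** For $2\le d\le n$,

$$\inf_{\hat\beta}\sup_{P\in\mathcal P_{n,d}}\mathbb E_P|\hat\beta-\beta_0|\asymp\frac1{\sqrt n}+\frac dn\log\frac{en}d.$$

The upper bound follows from Corollary 1 and (4), and holds for every bounded $d$-dimensional linear model. The lower bound shows that the term $\mathcal R/n$ cannot be improved in general.

Our construction chooses the covariates adaptively, as the models of Lin et al. (2023a, 2023b) permit. We do not determine whether the second term is necessary for linear models with i.i.d. covariates and adaptive treatments.

## 3 Extension beyond the partial linear model

Allow any number of arms and heterogeneous effects. Let $S_t\in\{0,1\}$ indicate that the arm played at time $t$ is the one that a fixed target policy prescribes at $X_t$. In this section $\mathcal F_t^+=\sigma(\mathcal F_t^-,S_t)$ and $\pi_t=\mathbb P(S_t=1\mid\mathcal F_t^-)$.

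**Condition 3.** We have $\pi_t\ge\eta$ for a known $\eta>0$. When $S_t=1$, $Y_t=\mu_0(X_t)+\varepsilon_t$, where $\mu_0\in\mathcal G$, $|\varepsilon_t|\le2$ and $\mathbb E[S_t\varepsilon_t\mid\mathcal F_t^+]=0$.

The target is the policy value $\theta_0=n^{-1}\sum_t\mu_0(X_t)$. Fix $\lambda>0$ and $g_0\in\mathcal G$, and run two copies of the learner.

1. The first copy predicts $\hat y_t$. Set $q_t=\mathrm{clip}_{[0,1/\eta]}(\hat y_t/\lambda)$, and give it the label $y_t=\eta(1-q_tS_t)$ with weight one.
2. The second copy predicts $\check y_t$. It receives the label $S_t\{Y_t-g_0(X_t)\}/8$ with weight $S_t$.
3. Let $\hat\mu$ minimize $\sum_{t\le n}\{g(X_t)-g_0(X_t)-8\check y_t\}^2$ over $g\in\mathcal G$, and output
$$\hat\theta=\frac1n\sum_{t\le n}\big[\hat\mu(X_t)+q_tS_t\{Y_t-\hat\mu(X_t)\}\big].$$

**Theorem 4.** Under Conditions 2 and 3, for $s\ge1$, with probability at least $1-3e^{-s}$,

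$$\Big|\hat\theta-\theta_0-\frac1n\sum_tq_tS_t\varepsilon_t\Big|\lesssim\frac{\mathcal R+s}{n\eta^2}+\frac\lambda\eta,\qquad\sum_t\pi_tq_t^2\le\sum_t\frac1{\pi_t}+\frac{\mathcal R+8s}{\eta\lambda}.$$

For fixed $\eta$, the choice $\lambda=n^{-1/2}$ gives the rate $n^{-1/2}+\mathcal R/n$. If $\mathcal R/n\ll\lambda\ll n^{-1/2}$, the remainder is $o_P(n^{-1/2})$. With homoskedastic noise, the predictable variance of the leading term is then asymptotically at most that of augmented inverse probability weighting with the true $\pi_t$ and $\mu_0$.

An average treatment effect is a difference of two policy values, and in model (1) it equals $2\beta_0$. Theorems 3 and 4 therefore show that (2) is also the minimax rate for the average treatment effect when each arm has a bounded affine outcome model.

## 4 Proofs of the upper bounds

We use the following standard inequalities.

**Lemma 2.** Let $(\mathcal H_t)$ be a filtration and $s>0$. Each bound below holds for all $k$ simultaneously with probability at least $1-e^{-s}$.

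(a) Let $\xi_t$ be martingale differences whose conditional ranges have length at most 4, and let $c_t$ be predictable. For $\kappa>0$,

$$\sum_{t\le k}c_t\xi_t\le2\kappa\sum_{t\le k}c_t^2+s/\kappa.$$

(b) Let $Z_t\in[0,1]$ be adapted, with $\bar Z_t=\mathbb E[Z_t\mid\mathcal H_{t-1}]$. For $\kappa\in(0,1]$,

$$\sum_{t\le k}Z_t\ge(1-\kappa/2)\sum_{t\le k}\bar Z_t-s/\kappa,\qquad\sum_{t\le k}Z_t\le(1+\kappa)\sum_{t\le k}\bar Z_t+s/\kappa.$$

*Proof.* Apply Ville's maximal inequality to the corresponding exponential supermartingales. For (a), use Hoeffding's lemma. For (b), use $e^{-\kappa z}\le1-(\kappa-\kappa^2/2)z$ and $e^{\kappa z}\le1+(\kappa+\kappa^2)z$ on $[0,1]$. ∎

### 4.1 Proof of Lemma 1

At round $t$, the sum $K_1+K_2+K_3$ changes by $a_tG(p_t)/2$, where

$$G(p)=K_1\hat y_t+K_2(\tilde\pi_t-p)/2-bK_3p.$$

The $K_j$ stay positive because $|a_th_{j,t}|\le1$. So $G$ is decreasing, and $p_t$ is its root clipped to $[-1,1]$. There are three cases:

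- $G(p_t)=0$;
- $p_t=1$, $G(p_t)>0$ and $a_t\le0$;
- $p_t=-1$, $G(p_t)<0$ and $a_t\ge0$.

The sum never increases, so each $K_j\le3$. Since $\log(1+x)\ge x-x^2$ for $x\ge-1/2$,

$$\sum_{t\le k}(2a_th_{j,t}-a_t^2h_{j,t}^2)\le4\log3<5,\qquad j=1,2,3.\tag{6}$$

For (a), combine (3), the case $j=1$ of (6), and $w_t\ge a_t^2$. This gives $\sum(2a_t\phi_t-w_t\phi_t^2)\le\mathcal R+5$. Take $\phi=\pm f/8$.

For (b), note that $a_t-h_{2,t}=(T_t-\tilde\pi_t)/2$. The case $j=2$ gives $\sum a_t^2\le\sum(a_t-h_{2,t})^2+5$. Multiply by four.

For (c), the case $j=3$ gives $\sum a_tp_t\ge-\frac b2\sum a_t^2-\frac5{2b}$. Also $D_k=\sum a_tT_t=2\sum a_t^2+\sum a_tp_t$. ∎

### 4.2 Proof of Theorem 1 and Corollary 1

Let $r_t=(\mu_0-\bar g)(X_t)$. Sums run over $t\le k$. We first establish four bounds, each for all $k\le n$.

*The noise against the class.* Run an auxiliary copy of the learner with labels $\varepsilon_t/2$ and weights $w_t$. Its predictions $\check y_t$ are $\mathcal F_t^-$-measurable. Lemma 2(a) with $\kappa=1/2$ gives $\sum w_t\check y_t\varepsilon_t\le\sum w_t\check y_t^2+2s$. By (3) with $\phi=\pm f/8$,

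$$\Big|\sum w_t\varepsilon_tf_t\Big|\le\frac18\sum w_tf_t^2+8(\mathcal R+2s)\quad\text{for all }f\in\partial\mathcal G.\tag{7}$$

This fails with probability at most $e^{-s}$.

*The leading martingale.* Put $s'=s+\log n$. Apply Lemma 2(a) at level $s'$, with $c_t=\pm a_t$ and $\kappa=\sqrt{s'/j}$, for $j=1,\dots,n$. If $D_k\ge1$, choose $j=\lceil D_k\rceil$ and use $a_t^2\le w_t$. If $D_k<1$, use $|M_k|\le2D_k$. In both cases,

$$M_k^2\le16s'D_k\le16(\mathcal R+s)D_k.\tag{8}$$

This fails with probability at most $2e^{-s}$.

*The approximation error.* Substituting $T_t=\pi_t+u_t$ in Lemma 1(b) gives

$$\sum(p_t-\pi_t)^2\le\sum(\tilde\pi_t-\pi_t)^2+2\sum u_t(p_t-\tilde\pi_t)+20.$$

By Lemma 2(a) with $\kappa=1/16$, the middle term is at most $\frac14\sum(p_t-\tilde\pi_t)^2+32s$. Hence $\sum(p_t-\pi_t)^2\le3n\delta_\pi^2+64s+40$.

Lemma 2(a) also gives $|\sum u_tr_t|\le2n\delta_\mu^2+s$. Since $2a_t=u_t+\pi_t-p_t$, the Cauchy–Schwarz inequality yields

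$$\Big|\sum a_tr_t\Big|\lesssim n\delta_\mu^2+n\delta_\mu\delta_\pi+s.\tag{9}$$

This fails with probability at most $3e^{-s}$.

*The denominator.* We have $\mathbb E[w_t\mid\mathcal F_t^-]=(1-p_t\pi_t)/2\ge(1-\pi_t^2)/4$. Lemma 2(b) with $\kappa=1$ gives $D_n\ge V_n/8-s$, except with probability $e^{-s}$.

Work on the intersection of these events, and fix $k$ with $D_k>0$. The case $D_k=0$ is trivial. Put

$$\alpha=\beta_0-\tilde\beta_k,\qquad f=\bar g-\hat\mu_k\in\partial\mathcal G,\qquad F=\sum w_tf_t^2.$$

Comparing the minimizer in Step 2 with $(\beta_0,\bar g)$ gives

$$\alpha^2D_k+F\le-2\alpha\sum a_tf_t-2\sum w_t(\varepsilon_t+r_t)(\alpha T_t+f_t).$$

By Lemma 1(a) with $|\alpha|\le2$, by (7), and by Young's inequality, the five terms on the right satisfy

$$\begin{aligned}
2\Big|\alpha\sum a_tf_t\Big|&\le F/4+16(\mathcal R+5),&2\Big|\sum w_t\varepsilon_tf_t\Big|&\le F/4+16(\mathcal R+2s),\\
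2\Big|\sum w_tr_tf_t\Big|&\le F/4+4n\delta_\mu^2,&2|\alpha M_k|&\le\alpha^2D_k/4+4M_k^2/D_k,\\
2\Big|\alpha\sum a_tr_t\Big|&\le\alpha^2D_k/4+4n\delta_\mu^2.
\end{aligned}$$

Together with (8), these imply

$$\alpha^2D_k+F\lesssim\mathcal R+s+n\delta_\mu^2.\tag{10}$$

The last sum in (5) equals $\sum a_tr_t+\sum a_tf_t$. Bound the first part by (9), and the second by Lemma 1(a) and (10). This proves Theorem 1.

The corollary is trivial if $v<16s$. Otherwise $D_n\ge v/16$. Lemma 2(a) with $\kappa=\sqrt{s/v}$ gives $|M_n|\le2D_n\sqrt{s/v}+\sqrt{sv}$, except with probability $2e^{-s}$. Divide by $D_n$. Integrating over $s$ gives the bound in expectation. ∎

### 4.3 Proof of Theorem 2

Let $W_k=\sum_{t\le k}w_t^2\varepsilon_t^2$. Note that $\omega\to\infty$, because $\Xi\ge\log(en)$. By (10) at $k=n$, we have $\sum_{t\le n}w_t^2(\hat\varepsilon_t-\varepsilon_t)^2=o_P(\sqrt\omega)$. Therefore

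$$\max_{k\le n}\big|\hat W_k^{1/2}-W_k^{1/2}\big|=o_P(\sqrt\omega).\tag{11}$$

(a) By (11), $W_\tau/\omega\to1$ in probability. By Theorem 1, it suffices to show that $M_\tau/\sqrt\omega\to\mathcal N(0,1)$.

Extend $M$ beyond time $n$ by independent random signs, and extend its quadratic variation $W$ accordingly. Let $\tau_c=\min\{k:W_k\ge c\omega\}$. This is a bounded stopping time, and $c\omega\le W_{\tau_c}\le c\omega+4$.

McLeish (1974, Theorem 2.3) shows that the row sums of a martingale difference array converge to $\mathcal N(0,1)$ if the largest increment tends to zero in $L_2$ and the sum of squares tends to one in probability. Hence $M_{\tau_1}/\sqrt\omega\to\mathcal N(0,1)$.

For fixed $\epsilon\in(0,1)$, both $\tau$ and $\tau_1$ lie in $[\tau_{1-\epsilon},\tau_{1+\epsilon}]$ with probability tending to one. Doob's inequality gives

$$\mathbb E\max_{\tau_{1-\epsilon}\le k\le\tau_{1+\epsilon}}(M_k-M_{\tau_{1-\epsilon}})^2\le4(2\epsilon\omega+4).$$

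Letting $\epsilon\downarrow0$ shows that $M_\tau-M_{\tau_1}=o_P(\sqrt\omega)$.

(b) We have

$$\mathbb E[w_t^2\varepsilon_t^2\mid\mathcal F_t^-]\ge\frac{\sigma^2}4\,\mathbb E[(T_t-p_t)^2\mid\mathcal F_t^-]\ge\frac{\sigma^2}4(1-\pi_t^2).$$

Apply Lemma 2(b) to $Z_t=w_t^2\varepsilon_t^2/4$, with $\kappa\to0$ and $s\to\infty$ slowly. This gives $W_n\ge\{1-o_P(1)\}\sigma^2v_n/4$. By (11), $\hat W_n\ge\omega$ with probability tending to one. The increments of $\hat W$ are bounded, so $\hat W_\tau/\omega\to1$.

In the homoskedastic case, apply the upper bound in Lemma 2(b), conditioning on $\mathcal F_t^+$. It gives $\sum_{t\le\tau}w_t^2\ge\{1-o_P(1)\}\omega/\sigma^2$. Since $b\to0$ and $1/b\le\mathcal R=o(\omega)$, Lemma 1(c) yields $D_\tau\ge\{2-o_P(1)\}\omega/\sigma^2$. Substitute the value of $\omega$. ∎

### 4.4 Proof of Theorem 4

Since $1/\pi_t\in[0,1/\eta]$, the clipping rule implies $(1-\pi_tq_t)(\hat y_t-\lambda q_t)\le0$. Thus

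$$2\hat y_t\,\mathbb E[y_t\mid\mathcal F_t^-]\le2\eta\lambda(q_t-\pi_tq_t^2)\le\eta\lambda(\pi_t^{-1}-\pi_tq_t^2).$$

Lemma 2(a) with $\kappa=1/4$ gives $2\sum\hat y_t(y_t-\mathbb E[y_t\mid\mathcal F_t^-])\le\sum\hat y_t^2+8s$. By (3), for all $\phi\in\partial\mathcal G/8$,

$$\sum(2y_t\phi_t-\phi_t^2)\le\mathcal R+8s+\eta\lambda\sum(\pi_t^{-1}-\pi_tq_t^2).\tag{12}$$

The choice $\phi=0$ proves the second claim.

For the second copy, let $z_t=\check y_t-(\mu_0-g_0)(X_t)/8$, so that $|z_t|\le5/4$. Its regret bound against $(\mu_0-g_0)/8$ reads

$$\sum S_tz_t^2\le\mathcal R+\frac14\sum S_tz_t\varepsilon_t.$$

Lemma 2(a) with $\kappa=1$ gives $\sum S_tz_t^2\le2\mathcal R+s/2$. Lemma 2(b), applied to $S_tz_t^2/2$, then gives $\eta\sum z_t^2\lesssim\mathcal R+s$. By the definition of $\hat\mu$ and the triangle inequality,

$$\sum(\hat\mu-\mu_0)^2(X_t)\le256\sum z_t^2\lesssim(\mathcal R+s)/\eta.$$

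Finally,

$$n(\hat\theta-\theta_0)-\sum q_tS_t\varepsilon_t=\eta^{-1}\sum y_t(\hat\mu-\mu_0)(X_t).$$

Apply (12) with $\phi=\pm(\hat\mu-\mu_0)/8$, and use $\eta\sum\pi_t^{-1}\le n$. ∎

## 5 Proof of the lower bound in Theorem 3

Let $\mathbb P^+$ and $\mathbb P^-$ be mixtures of members of $\mathcal P_{n,d}$ with $\beta_0=\Delta$ and $\beta_0=-\Delta$, respectively. Since $|\hat\beta-\Delta|+|\hat\beta+\Delta|\ge2\Delta$, the minimax risk is at least

$$\Delta\{1-\mathrm{TV}(\mathbb P^+,\mathbb P^-)\}.\tag{13}$$

All outcomes below take values in $\{-1,1\}$. Their conditional laws are therefore determined by their means, and $|\varepsilon_t|\le2$.

For the term $n^{-1/2}$, take $X_t=0$, fair-coin treatments and $\Delta=1/(4\sqrt n)$. The Kullback–Leibler divergence is $n\Delta\log\frac{1+\Delta}{1-\Delta}\le3/16$. Pinsker's inequality gives $\mathrm{TV}\le1/3$. It remains to obtain the second term.

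### 5.1 The construction

Index the coordinates by $0,\dots,d-1$, with basis vectors $\mathbf e_j$. Set

$$L=\Big\lceil\frac{2n}{d-1}\Big\rceil,\qquad\Delta=2^{-15}\frac{\log(eL)}L,\qquad J_l=10(1+48\Delta)^l,\qquad\rho_l^2=16\Delta J_{l-1}.$$

Then $n/d\le L\le5n/d$, so $\Delta\gtrsim(d/n)\log(en/d)$. Also $J_l=J_{l-1}+3\rho_l^2$. For $l\le L$,

$$\rho_l^2\le160\Delta e^{48\Delta L}\le160\cdot2^{-15}\,\frac{\log(eL)\sqrt{eL}}{L}\le320\cdot2^{-15}<\frac1{64}.$$

Under hypothesis $\zeta\in\{+1,-1\}$, let $\beta_0=\zeta\Delta$ and $\gamma_0=\zeta$. Draw $\gamma_1,\dots,\gamma_{d-1}$ independently from the density $\frac{15}{16}(1-x^2)^2$ on $[-1,1]$.

Visit the pairs $(j,l)\in\{1,\dots,d-1\}\times\{1,\dots,L\}$ in lexicographic order. Each pair produces at most one observation. At $(j,l)$, write $\rho=\rho_l$. Let $m^\zeta$ and $\nu^\zeta$ be the posterior mean and variance of $\gamma_j$ under hypothesis $\zeta$, given the observations so far. They are defined recursively by Bayes' rule, and all four numbers are functions of the observed history.

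If $\min(\nu^+,\nu^-)<\Delta/\rho^2$, skip the pair. Otherwise generate one observation by

$$X=z\,\mathbf e_0+\rho\,\mathbf e_j,\qquad z=\frac\rho2(m^--m^+),$$

$$\mathbb E[T\mid\gamma,\text{past}]=-\frac{\zeta\Delta}{\rho\nu^\zeta}(\gamma_j-m^\zeta),\qquad\mathbb E[Y\mid\gamma,\text{past},T]=\zeta\Delta T+\zeta z+\rho\gamma_j.\tag{14}$$

At a pair that is not skipped, $\Delta/(\rho\nu^\zeta)\le\rho\le1/8$ and $|z|\le\rho$. Hence $\|X\|_1\le1/4$, the mean of $T$ is at most $1/4$ in absolute value, and the mean of $Y$ is at most $1/2$ in absolute value.

The data set consists of the first $n$ observations of this sequence. If there are fewer than $n$, complete it with rounds in which $X=0$, $T$ is a fair coin and $Y$ has mean $\zeta\Delta T$. For every fixed $(\zeta,\gamma)$, the resulting process belongs to $\mathcal P_{n,d}$.

### 5.2 The two hypotheses generate the same sequence

Average (14) over the posterior under $\zeta$. The treatment has mean zero, so it is a fair coin given the past. Bayes' rule gives

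$$\mathbb E^\zeta[\gamma_j\mid\text{past},T]=m^\zeta-T\,\frac{\zeta\Delta}{\rho\nu^\zeta}\,\nu^\zeta=m^\zeta-\frac{\zeta\Delta T}\rho.$$

Consequently,

$$\mathbb E^\zeta[Y\mid\text{past},T]=\zeta\Delta T+\zeta z+\rho m^\zeta-\zeta\Delta T=\frac\rho2(m^++m^-).$$

This does not depend on $\zeta$. The information that $T$ carries about $\gamma_j$ cancels the treatment effect, and coordinate $0$ cancels the disagreement between the two posteriors.

The covariate and the decision to skip are the same functions of the history under both hypotheses. By induction, the whole sequence generated by the $(d-1)L$ pairs has the same law under both. So $\mathrm{TV}(\mathbb P^+,\mathbb P^-)$ is at most the probability that this sequence has fewer than $n$ observations.

### 5.3 Few pairs are skipped

Fix $\zeta$. Given the past, the likelihood of each observation involves only one $\gamma_j$. The posterior is therefore a product, and the posterior of $\gamma_j$ changes only at the pairs $(j,l)$.

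Its density $\varphi$ is the prior density times a positive polynomial, so it vanishes at $\pm1$. Let $I(\varphi)=\int(\varphi')^2/\varphi$, which equals $10$ for the prior. Integration by parts and the Cauchy–Schwarz inequality give

$$1=-\int(x-m^\zeta)\varphi'(x)\,dx\le\{\nu^\zeta I(\varphi)\}^{1/2}.\tag{15}$$

An observation adds its score to $(\log\varphi)'$, and the score has mean zero given $\gamma_j$ and the past. The conditional expectation of the new value of $I$ is thus $I(\varphi)$ plus the posterior average of the Fisher information of that observation.

A sign with mean $\psi(\gamma_j)$ has Fisher information $(\psi')^2/(1-\psi^2)$. By the bounds following (14), the information in $(T,Y)$ is at most

$$\frac{\rho_l^2}{1-1/16}+\frac{\rho_l^2}{1-1/4}\le3\rho_l^2.$$

Hence, just before the pair $(j,l)$, we have $\mathbb E^\zeta I(\varphi)\le J_{l-1}$. By (15) and Markov's inequality,

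$$\mathbb P^\zeta\big(\nu^\zeta<\Delta/\rho_l^2\big)\le\mathbb P^\zeta\big(I(\varphi)>16J_{l-1}\big)\le\frac1{16}.$$

The history has the same law under both hypotheses, so each pair is skipped with probability at most $1/8$. By Markov's inequality again, more than half of the pairs are skipped with probability at most $1/4$. Otherwise there are at least $(d-1)L/2\ge n$ observations.

Thus $\mathrm{TV}(\mathbb P^+,\mathbb P^-)\le1/4$, and (13) bounds the minimax risk below by $3\Delta/4\gtrsim(d/n)\log(en/d)$. ∎
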